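\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{Problem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\yv}{\mathbf{y}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\Loc}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\RG}{\mathrm{R}\Gamma}
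\newcommand{\Lten}{\otimes^{\mathrm{L}}}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Stir}{Stir}
\DeclareMathOperator{\ch}{ch}

\title{Garsia--Haiman Modules for Ordered Set Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We introduce bigraded $\symm_m$-modules $V_{m,\mu,\lambda}$ that include both the Garsia--Haiman modules and the Haglund--Rhoades--Shimozono rings. We extend the $n!$ theorem to them when $\mu\vdash n$ is a rectangle, a rectangle without its corner, a hook, or a shape with at most two rows or two columns. For these shapes $V_{m,\mu,\mu}$ has dimension $n!\Stir(m,n)$, and it is the orbit harmonics ring of the surjections from $[m]$ onto the diagram of $\mu$. We express the bigraded Frobenius series through $\Ht_\mu$ and the operator $\nabla$. The orbit harmonics theorem also holds for surjections onto a complete intersection of two plane curves. The proof lifts the inclusion--exclusion count of surjections to a complex on the Hilbert scheme. The case of arbitrary $\mu$ remains open.
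\end{abstract}

\section{Introduction}

Let $R_m:=\C[x_1,\dots,x_m,y_1,\dots,y_m]$, with the diagonal action of $\symm_m$, and let $R_m$ act on itself by differentiation. To a partition $\mu\vdash n$ with diagram $D_\mu\subseteq\mathbb Z_{\ge0}^2$, Garsia and Haiman \cite{GH93} attach the determinant
$$\Delta_\mu:=\det\big(x_i^cy_i^h\big)_{i\in[n],\,(c,h)\in D_\mu},$$
its annihilator $J_\mu\subseteq R_n$, and the module $V_\mu:=R_n/J_\mu$. Haiman \cite{H01} proved that $\dim V_\mu=n!$ and that the bigraded Frobenius series of $V_\mu$ is the modified Macdonald polynomial $\Ht_\mu(X;q,t)$. By \cite{GH96}, the dimension statement says that $V_\mu$ is the orbit harmonics ring of the set of \emph{bijections} $[n]\to D_\mu$, viewed as points of $(\C^2)^n$. Chou \cite{Chou} recently used this description to find monomial bases of the top $y$-degree component of $V_\mu$.

In one set of variables there is a parallel theory for \emph{surjections}, that is, for ordered set partitions. Haglund, Rhoades and Shimozono \cite{HRS} showed that the surjections from $[m]$ onto $n$ points of a line give a ring $R_{m,n}$ whose character is, up to standard twists, the $t=0$ case of the Delta Conjecture. Griffin \cite{Griffin} unified these rings with the Garsia--Procesi modules, and Rhoades--Yu--Zhao \cite{RYZ} described the harmonic spaces of Griffin's rings. The Garsia--Procesi modules are the $y$-degree zero parts of the $V_\mu$, so the following problem is natural.

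\begin{prob}\label{prob:main}
Extend the $n!$ theorem, together with its character formula, from bijections $[n]\to D_\mu$ to surjections $[m]\to D_\mu$.
\end{prob}

We solve Problem~\ref{prob:main} for several infinite families of shapes, including all rectangles, and for all $m$. Fix partitions $\mu\subseteq\lambda$ with $\mu\vdash n\ge1$, and let $m\ge n$. For an $n$-subset $T\subseteq[m]$, write $\Delta_\mu(\xv_T,\yv_T)$ for $\Delta_\mu$ in the variables indexed by $T$. Let $J_{m,\mu,\lambda}\subseteq R_m$ be the common annihilator of the polynomials
\begin{equation}\label{eq:generators}
\Delta_\mu(\xv_T,\yv_T)\prod_{i\in[m]\setminus T}x_i^{c_i}y_i^{h_i},
\qquad |T|=n,\quad (c_i,h_i)\in D_\lambda,
\end{equation}
and put $V_{m,\mu,\lambda}:=R_m/J_{m,\mu,\lambda}$. As a bigraded $\symm_m$-module, this is the span of all derivatives of the polynomials \eqref{eq:generators}. The corresponding locus is
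$$\Loc_{m,\mu,\lambda}:=\{(p_1,\dots,p_m)\in D_\lambda^m:\ D_\mu\subseteq\{p_1,\dots,p_m\}\}\subseteq(\C^2)^m .$$

\begin{example}\label{ex:intro}
Let $\mu=\lambda=(2,1)$ and $m=4$. There are $36$ surjections from $[4]$ onto three cells. The derivatives of the cubics $\Delta_\mu(\xv_T,\yv_T)x_i$ and $\Delta_\mu(\xv_T,\yv_T)y_i$, where $T=[4]\setminus\{i\}$, span a space with Hilbert series
$$1+4(q+t)+(5q^2+11qt+5t^2)+3(q^2t+qt^2).$$
Its dimension is $36$.
\end{example}

\begin{mainthm}[Dimension theorem]\label{thm:A}
Suppose that $\mu\vdash n$ is a rectangle, a rectangle with its corner cell removed, a hook, or a shape with at most two rows or at most two columns. For every $\lambda\supseteq\mu$ and every $m\ge n$, the ring $V_{m,\mu,\lambda}$ is the orbit harmonics quotient of $\Loc_{m,\mu,\lambda}$. In particular,
$$\dim V_{m,\mu,\lambda}=\sum_{j=0}^n(-1)^j\binom nj(|\lambda|-j)^m
\qquad\text{and}\qquad \dim V_{m,\mu,\mu}=n!\,\Stir(m,n),$$
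where $\Stir(m,n)$ is the Stirling number of the second kind.
\end{mainthm}

For $m=n$ this is Haiman's theorem, which we use and do not reprove. For $\mu=\lambda=(n)$ we recover $R_{m,n}$. In general the $y$-degree zero part is one of Griffin's rings (Proposition~\ref{prop:griffin}).

As in the $n!$ theorem, the upper bound on the dimension is easy. The lower bound has two ingredients. First, we lift the alternating sum in Theorem~\ref{thm:A} to a complex on the Hilbert scheme of $n$ points, and we prove that this complex is acyclic for $m<n$. This reflects the fact that fewer than $n$ letters cannot cover $n$ points. Second, we treat all $m$ at once as a complex of modules over a polynomial ring, and we bound its cohomology by Nakayama's lemma. The acyclicity handles $m<n$, and a dimension estimate for a variety of subschemes handles $m\ge n$. Only this last estimate depends on the shape.

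The same complex computes the character. The notation below is recalled in Section~\ref{sec:background}.

\begin{mainthm}[Character formula]\label{thm:B}
Let $\mu\subseteq\lambda$ be as in Theorem~\ref{thm:A}. Define $d_{\mu\nu}$ by $e_{n-j}^\perp\Ht_\mu=\sum_{\nu\vdash j}d_{\mu\nu}\Ht_\nu$ for $0\le j\le n$. Then
\begin{equation}\label{eq:B1}
\Frob_{q,t}(V_{m,\mu,\lambda})=\frac1{T_\mu}\sum_{\nu}(-1)^{|\nu|}\,d_{\mu\nu}\,h_m\big[X(B_\lambda-B_\nu)\big].
\end{equation}
Moreover, with $M=(1-q)(1-t)$,
\begin{equation}\label{eq:B2}
\sum_{m\ge n}\Frob_{q,t}(V_{m,\mu,\lambda})=\frac1{T_\mu}\Exp\Big[X\Big(B_\lambda-\frac1M\Big)\Big]\sum_{k\ge0}\nabla\Big(e_k\Big[\frac XM\Big]\,\Ht_\mu\Big).
\end{equation}
Consequently, the Schur coefficients of the right-hand sides lie in $\mathbb N[q,t]$.
\end{mainthm}

The points need not lie on a grid. For finite sets $\varnothing\ne Z\subseteq Z'\subseteq\C^2$, let $\Loc_m(Z,Z')$ be the set of $m$-tuples of points of $Z'$ in which every point of $Z$ occurs.

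\begin{mainthm}[Arbitrary configurations]\label{thm:C}
Suppose that $Z$ lies on a conic, or that $Z$ is the intersection of two curves of degrees $a$ and $b$ and has $ab$ points. For every finite $Z'\supseteq Z$ and every $m\ge|Z|$, the ideal $\gr I(\Loc_m(Z,Z'))$ depends only on $\gr I(Z)$ and $\gr I(Z')$. It is given by formula~\eqref{eq:Jm} below, applied to these two ideals.
\end{mainthm}

We do not know whether Theorems~\ref{thm:A} and~\ref{thm:B} hold for every $\mu$, and we do not construct bases. We know of no earlier treatment of these loci in two sets of variables.

Our methods draw on two sources. Proving acyclicity by comparing the length of a complex with the codimension of its support follows Bridgeland--King--Reid \cite{BKR} and Haiman \cite{H02}. Our complex is an analogue, for two commuting matrices, of the exact sequence for Kalman varieties conjectured by Sam \cite{Sam} and proved by Huang \cite{Huang}.

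Section~\ref{sec:background} collects the facts we use. Section~\ref{sec:main} proves Theorems~\ref{thm:A} and~\ref{thm:C}, Section~\ref{sec:char} proves Theorem~\ref{thm:B}, and Section~\ref{sec:future} lists open problems.

\section{Background}\label{sec:background}

\subsection{Modified Macdonald polynomials}

We write $D_\mu=\{(c,h):0\le h<\ell(\mu),\ 0\le c<\mu_{h+1}\}$ and
$$B_\mu=\sum_{(c,h)\in D_\mu}q^ct^h,\qquad T_\mu=\prod_{(c,h)\in D_\mu}q^ct^h,\qquad \nabla\Ht_\mu=T_\mu\Ht_\mu .$$
The variables $q$ and $t$ record $x$-degree and $y$-degree. Square brackets denote plethysm, $\Exp[X]=\sum_kh_k[X]$, and $f^\perp$ is the Hall adjoint of multiplication by $f$. A bar denotes the substitution $(q,t)\mapsto(q^{-1},t^{-1})$. We need the standard symmetry
\begin{equation}\label{eq:flip}
T_\mu\,\omega\overline{\Ht_\mu}=\Ht_\mu
\end{equation}
and the Garsia--Haiman--Tesler identity \cite{GHT}, in the form
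\begin{equation}\label{eq:GHT}
\Exp\big[X(B_\nu-1/M)\big]=\omega\nabla\big(\Exp[-X/M]\;\Ht_\nu[X+1]\big).
\end{equation}

\subsection{Garsia--Haiman modules and the Hilbert scheme}

Let $\HH_n$ be the Hilbert scheme of ideals $I\subseteq\C[x,y]$ of colength $n$. Its tautological bundle $B$ has fiber $\C[x,y]/I$ at $I$. The torus-fixed points are the ideals $I_\mu$ spanned by the monomials outside $D_\mu$. The \emph{cycle} of $I$ is its zero set, counted with multiplicities. The isospectral Hilbert scheme $X_n\subseteq\HH_n\times(\C^2)^n$ is the reduced scheme of tuples $(I,p_1,\dots,p_n)$ such that $I$ has cycle $\sum p_i$. We use the following theorems.

\begin{enumerate}[(H1)]
\item\label{H1} \cite{Fog,Bri} The variety $\HH_n$ is smooth and irreducible of dimension $2n$. The cycle map is projective, and its fiber over $\sum_sn_sp_s$, with the $p_s$ distinct, has dimension $\sum_s(n_s-1)$.

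\item\label{H2} \cite[Section~3]{H01} The variety $X_n$ is irreducible, Gorenstein, and finite flat of degree $n!$ over $\HH_n$. The direct image of $\OO_{X_n}$ is the \emph{Procesi bundle} $P=P_n$. It is a quotient of $B^{\otimes n}$, and
$$P^{\symm_n}=\OO,\qquad P^{\symm_{n-1}}=B,\qquad P^*\cong P\otimes\OO(-1),\qquad\text{where }\OO(1)=\det B .$$
We write its fiber at $I$ as $V_I=R_n/J_I$. At $I_\mu$ this fiber is $V_\mu$, with Frobenius series $\Ht_\mu$. Over the open set where each of the first $a$ points differs from each of the last $n-a$, there is an isomorphism $X_n\cong X_a\times X_{n-a}$, under which $B$ is the direct sum of the two tautological bundles.

\item\label{H3} \cite{BKR}, \cite[Sections~3 and~4]{H02} We have $\RG(\HH_n,P)=R_n$. The functor $\RG(\HH_n,P\otimes-)$ is an equivalence from the bounded derived category of coherent sheaves on $\HH_n$ to that of finitely generated $\symm_n$-equivariant $R_n$-modules. Its inverse is
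$$\Psi(N)=\OO(-1)\otimes\big(P\Lten_{R_n}N\big)^{\sgn}.$$
\end{enumerate}

We record three consequences. First, $\Psi(V_I)$ is the skyscraper sheaf at $I$. Second, $\Psi(R_n\otimes\C[\symm_n])\cong P^*$, so $P\otimes P^*$ has no higher cohomology, and hence
\begin{equation}\label{eq:Bdual}
H^i(\HH_n,P\otimes B^*)=0\qquad(i>0).
\end{equation}
Third, for a vector bundle $G$ on $\HH_n$ the projection formula gives
\begin{equation}\label{eq:proj}
\big(N\Lten_{R_n}\RG(\HH_n,P\otimes G)\big)^{\sgn}\cong\RG\big(\HH_n,\Psi(N)\otimes\OO(1)\otimes G\big).
\end{equation}

\subsection{Two homological lemmas}

Complexes are indexed cohomologically. A complex \emph{lies in degrees $\le c$} if its cohomology vanishes above degree $c$, and similarly for $\ge c$. Its \emph{support} is the support of its cohomology. Both lemmas below are standard.

\begin{lem}[acyclicity]\label{lem:acyc}
Let $G$ be a complex of vector bundles on a smooth variety, with $G^i=0$ outside $s\le i\le s+\ell$. If the support of $G$ has codimension at least $c$, then $G$ lies in degrees $\ge s+c$. Every irreducible component of the support has codimension at most $\ell$.
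\end{lem}

\begin{proof}
Let $H^i(G)$ be the lowest nonzero cohomology sheaf. Localize at one of its associated points, say of codimension $e\ge c$. Then $H^i_{\mathfrak m}(G)=H^0_{\mathfrak m}(H^i(G))\ne0$. Each $G^k$ has depth $e$, so $i\ge s+e$. For the second claim, apply the first near the generic point of a component.
\end{proof}

Let $S$ be a polynomial ring with its standard grading. To avoid confusion with cohomological degree, we call this grading the \emph{weight}. For a bounded complex $G$ of nonnegatively graded $S$-modules, let $G_{(m)}$ be its part of weight $m$, and put $\tau G:=G\Lten_S\C$.

\begin{lem}[Nakayama]\label{lem:nak}\leavevmode
\begin{enumerate}[(a)]
\item If $G$ is acyclic in weights $<m$, then so is $\tau G$, and $(\tau G)_{(m)}\cong G_{(m)}$.
\item If $\tau G$ lies in degrees $\le0$, then so does $G$, and $H^0(\tau G)=H^0(G)/S_+H^0(G)$.
\end{enumerate}
\end{lem}

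\begin{proof}
For (a), compute $\tau G$ with the Koszul resolution of $\C$. For (b), if $H^c(G)$ is the highest nonzero cohomology, then $H^c(\tau G)=H^c(G)/S_+H^c(G)\neq0$.
\end{proof}

\subsection{The orbit harmonics quotient}\label{subsec:oh}

For a finite set $\Loc$ in an affine space, let $I(\Loc)$ be its vanishing ideal, and let $\gr I(\Loc)$ be the ideal of top-degree forms of elements of $I(\Loc)$. This ideal is the flat limit of $I(\varepsilon\Loc)$ as $\varepsilon\to0$, and it has colength $|\Loc|$. The quotient by it is the \emph{orbit harmonics quotient} of $\Loc$.

For instance, $\gr I(D_\mu)=I_\mu$. Indeed, if $(c,h)\notin D_\mu$, then $\prod_{i<c}(x-i)\prod_{i<h}(y-i)$ vanishes on $D_\mu$, and both ideals have colength $|\mu|$.

Let $I\in\HH_n$, let $I'\subseteq I$ be an ideal of finite colength, and let $m\ge n$. Define the ideal of $R_m$
\begin{equation}\label{eq:Jm}
J_m(I,I'):=\bigcap_{T\subseteq[m],\ |T|=n}\Big(J_I(\xv_T,\yv_T)+\sum_{i\notin T}I'(x_i,y_i)\Big).
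\end{equation}
For $I=I_\mu$ and $I'=I_\lambda$, the term indexed by $T$ is the annihilator of the polynomials \eqref{eq:generators} with that $T$. Thus $J_m(I_\mu,I_\lambda)=J_{m,\mu,\lambda}$.

\begin{lem}[upper bound]\label{lem:upper}
For finite sets $Z\subseteq Z'\subseteq\C^2$ with $|Z|=n\le m$,
$$\gr I(\Loc_m(Z,Z'))\subseteq J_m(\gr I(Z),\gr I(Z')).$$
\end{lem}

\begin{proof}
The set $\Loc_n(Z,Z)$ of orderings of $Z$ has vanishing ideal $J_{I(Z)}$. Since $X_n$ is flat over $\HH_n$, taking the limit along $\varepsilon Z$ gives $\gr I(\Loc_n(Z,Z))=J_{\gr I(Z)}$. Hence the term of \eqref{eq:Jm} indexed by $T$ is $\gr I$ of the product locus $\Loc_n(Z,Z)\times(Z')^{m-n}$, with the first factor placed in the positions $T$. This locus is contained in $\Loc_m(Z,Z')$.
\end{proof}

Everything in this subsection remains valid if the $y$-variables are given a positive integer degree other than $1$.

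\section{Orbit harmonics and the dimension theorem}\label{sec:main}

\subsection{Admissible ideals}

For $I\in\HH_n$ and $0\le j\le n$, let $\HH_j(I):=\{L\in\HH_j:L\supseteq I\}$. This projective variety parametrizes the ideals of dimension $n-j$ in $\C[x,y]/I$. It lies in finitely many fibers of the cycle map, so by \ref{H1}
\begin{equation}\label{eq:smalldim}
\dim\HH_j(I)\le j-1\qquad(j\ge1).
\end{equation}

\begin{defn}
An ideal $I\in\HH_n$ is \emph{admissible} if $\dim\HH_j(I)\le n-j$ for all $0\le j\le n$. We write $\HH_n^\circ$ for the set of admissible ideals.
\end{defn}

The set $\HH_n^\circ$ is open, by upper semicontinuity of fiber dimension for projective morphisms. It contains the ideals $I(Z)$ with $|Z|=n$, which are dense in $\HH_n$.

\begin{lem}\label{lem:adm}
An ideal $I\in\HH_n$ is admissible in each of the following cases:
\begin{enumerate}[(a)]
\item $I$ is generated by two polynomials;
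\item $I$ contains an ideal $I_0\in\HH_{n+1}$ generated by two polynomials;
\item $I$ is homogeneous and contains a nonzero quadratic form.
\end{enumerate}
In particular, $I_\mu$ is admissible for every $\mu$ in Theorem~\ref{thm:A}.
\end{lem}

\begin{proof}
Put $A=\C[x,y]/I$. In case (a), $A$ is Gorenstein, so it has a nondegenerate form $(f,g)\mapsto\phi(fg)$. Taking orthogonal complements of ideals gives $\HH_j(I)\cong\HH_{n-j}(I)$. For $j<n$ this has dimension at most $n-j-1$, by \eqref{eq:smalldim}. In case (b), apply that bound to $\HH_j(I_0)\supseteq\HH_j(I)$.

In case (c), factor the quadratic form as $\ell_1\ell_2$ and put $\mathfrak a=\ell_1A$. Then $\mathfrak a$ and $A/\mathfrak a$ are graded cyclic modules over $\C[x,y]/(\ell_2)$ and $\C[x,y]/(\ell_1)$, respectively. So each has at most one submodule of any given dimension. Let $N\subseteq A$ be an ideal of dimension $n-j$. There are finitely many possibilities for $N_1=N\cap\mathfrak a$ and for the image $N_2$ of $N$ in $A/\mathfrak a$. Once these are fixed, the possible $N$ form a torsor under $\operatorname{Hom}_A(N_2,\mathfrak a/N_1)$. Such a homomorphism is determined by the image of a generator of $N_2$. That image lies in the largest submodule of $\mathfrak a/N_1$ of dimension at most $\dim N_2$. Hence the torsor has dimension at most $\dim N_2\le n-j$.

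Rectangles fall under (a), and rectangles without their corner under (b). For the remaining shapes, $I_\mu$ contains $xy$, $y^2$ or $x^2$.
\end{proof}

\subsection{The inclusion--exclusion complex}

Fix $n\ge1$, $r\ge1$ and $d\ge n-1$. Let $W\subseteq\C[x,y]$ be the space of polynomials of degree at most $d$. It surjects onto every quotient ring of $\C[x,y]$ of dimension at most $d+1$. Let $E=\C^r$, and let
$$S:=\Sym(E\otimes W^*)$$
be the ring of polynomial functions of an $r$-tuple $u=(u_1,\dots,u_r)\in W^r$. All constructions below are $GL(E)$-equivariant.

A point $p\in\C^2$ gives $r$ linear forms $u_1(p),\dots,u_r(p)$ in $S$. For a set $Z$ of $n$ points, put
\begin{equation}\label{eq:KZ}
K(Z):=\bigcap_{p\in Z}\big(u_1(p),\dots,u_r(p)\big)=\prod_{p\in Z}\big(u_1(p),\dots,u_r(p)\big).
\end{equation}
The two expressions agree because the $rn$ linear forms are independent. When $r=m$, a multilinear monomial $u_1(p_1)\cdots u_m(p_m)$ with all $p_i\in Z$ lies in $K(Z)$ exactly when $i\mapsto p_i$ is a surjection onto $Z$. Our goal is to control $K(Z)$ as the points of $Z$ collide.

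For a set $T$ with $|T|\le n$, let $R_T$ be the coordinate ring of $(\C^2)^T$. Let $U_T$ be the coordinate ring of the reduced closure of
$$\big\{\big((p_i)_{i\in T},u\big):\text{the $p_i$ are distinct, and }u(p_i)=0\text{ for all }i\in T\big\}\subseteq(\C^2)^T\times W^r.$$
It is a quotient of $R_T\otimes S$, graded by weight in $S$. For $T'\subseteq T$ there is a natural surjection $U_{T'}\otimes R_{T\setminus T'}\to U_T$.

\begin{defn}
The \emph{inclusion--exclusion complex} $C_T$ has terms
$$C_T^a=\bigoplus_{T'\subseteq T,\ |T'|=a}U_{T'}\otimes R_{T\setminus T'}\otimes{\textstyle\bigwedge^a}\C^{T'}\qquad(0\le a\le|T|).$$
Its differential is the alternating sum of the natural surjections. We write $U_j$ and $C_j$ when $T=[j]$.
\end{defn}

Thus $C_j$ is an $\symm_j$-equivariant complex of graded $R_j\otimes S$-modules.

We compare $U_j$ with the cohomology of a sheaf on $\HH_j$. For $j\le n$, the kernel $\mathscr N$ of $W\otimes\OO\to B$ is a vector bundle. Put
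$$\UU:=\Sym(E\otimes\mathscr N^*),\qquad \widetilde U_j:=\RG(\HH_j,P\otimes\UU).$$
The algebra $P\otimes\UU$ describes the variety of tuples $(L,p_1,\dots,p_j,u)\in X_j\times W^r$ with $u_1,\dots,u_r\in L$. This variety is a vector bundle over $X_j$, hence integral. So $U_j$ is the image of $R_j\otimes S$ in $H^0(\widetilde U_j)$, and we have a natural map $U_j\to\widetilde U_j$.

The sheaf $\UU$ has the Koszul resolution $S\otimes\bigwedge^\bullet(E\otimes B^*)$. Therefore
\begin{equation}\label{eq:tauU}
(\tau\widetilde U_j)_{(m)}\cong\RG\big(\HH_j,P\otimes{\textstyle\bigwedge^m}(E\otimes B^*)\big)[m].
\end{equation}
For $j\ge1$, the fibers of the cycle map have dimension at most $j-1$, so \eqref{eq:tauU} lies in degrees $\le j-1-m$.

\begin{prop}[low-weight acyclicity]\label{prop:low}
For $0\le j\le n$:
\begin{enumerate}[(a)]
\item the map $U_j\to\widetilde U_j$ is a quasi-isomorphism;
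\item the complex $C_j$ is acyclic in weights $m<j$.
\end{enumerate}
\end{prop}

\begin{proof}
Both statements are clear for $j\le1$. Let $j\ge2$, and assume both for smaller sets. Represent $\widetilde U_j$ by a \v Cech complex, and splice it into $C_j$ in place of the last term $U_j$. Call the result $\widetilde C$. By induction, $\widetilde C$ has a finite filtration whose pieces are quasi-isomorphic to sums of copies of
\begin{equation}\label{eq:pieces}
(\widetilde U_a\otimes R_{j-a})[-a]\qquad(0\le a\le j),
\end{equation}
with the variables suitably relabeled. Steps 1--3 show that $\widetilde C$ is acyclic in weights $<j$. Step 4 deduces (a), and then (b) follows.

\emph{Step 1. For $m<j$, the complex $\widetilde C_{(m)}$ is supported on the diagonal $p_1=\dots=p_j$.}

A point off this diagonal lies in an open set
$$\Omega=\{p_i\neq p_k\text{ for all }i\in T_1,\ k\in T_2\},$$
where $[j]=T_1\sqcup T_2$ and both parts are nonempty. Let $T'\subseteq[j]$, and put $T_s'=T'\cap T_s$. Under the product decomposition in \ref{H2}, the Koszul resolution for $T'$ is the tensor product over $S$ of those for $T_1'$ and $T_2'$. The K\"unneth formula and the induction hypothesis give, on $\Omega$,
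$$\widetilde U_{T'}\cong\widetilde U_{T_1'}\Lten_S\widetilde U_{T_2'}\cong U_{T_1'}\Lten_SU_{T_2'},$$
compatibly with the unit sections. The left side lies in degrees $\ge0$ and the right side in degrees $\le0$. So both are concentrated in degree $0$ and generated by $1$, and therefore both equal $U_{T'}$. It follows that
$$\widetilde C\cong C_{T_1}\Lten_SC_{T_2}\qquad\text{on }\Omega.$$
By (b) for smaller sets, $C_{T_s}$ has a free resolution generated in weights $\ge|T_s|$. Hence the tensor product is acyclic in weights $<j$.

\emph{Step 2. For $m<j$, the complex $\widetilde C_{(m)}$ lies in degrees $\ge2j-2$.}

For $a\ge1$, Grothendieck duality for the projective morphism $X_a\to(\C^2)^a$ gives
$$\operatorname{RHom}_{R_a}\big((\widetilde U_a)_{(m)},R_a\big)\cong\RG\big(X_a,\omega_{X_a}\otimes\UU_{(m)}^{\,*}\big).$$
The right side lies in degrees $\le a-1$. So the $R_j$-dual of the weight $m$ part of each piece \eqref{eq:pieces} lies in degrees $\le0$; this is also true for $a=0$. The dual of $\widetilde C_{(m)}$ therefore lies in degrees $\le0$. Resolving it and dualizing back, we represent $\widetilde C_{(m)}$ by a bounded complex of finitely generated projective $R_j$-modules placed in nonnegative degrees. The diagonal has codimension $2j-2$, so Step 1 and Lemma~\ref{lem:acyc} prove the claim.

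\emph{Step 3. For $m<j$, the complex $\widetilde C_{(m)}$ is acyclic.}

We use induction on $m$. Since $\RG(\HH_a,P)=R_a$, the complex $\widetilde C_{(0)}$ is $R_j$ tensored with the augmented cochain complex of a simplex, which is acyclic. Let $1\le m<j$. By Lemma~\ref{lem:nak}(a), $\widetilde C_{(m)}\cong(\tau\widetilde C)_{(m)}$. The piece with $a=0$ contributes nothing to the latter.

If $m\ge2$, then by \eqref{eq:tauU} the piece with index $a\ge1$ contributes in degrees at most
$$(a-1-m)+a\le2j-3.$$
If $m=1$, then by \eqref{eq:Bdual} it contributes only in degree $a-1$, which is again at most $2j-3$. Comparing with Step 2 proves the claim.

\emph{Step 4. Proof of (a).}

We show that $(\tau\widetilde U_j)_{(m)}$ lies in degrees $\le-1$ for every $m\ge1$. For $m\ge j$ this follows from \eqref{eq:tauU}. Let $1\le m<j$, and let $C'$ be the complex formed by the terms of $C_j$ in degrees $<j$. There is a triangle
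$$\widetilde U_j[-j]\longrightarrow\widetilde C\longrightarrow C'.$$
By Step 3 and Lemma~\ref{lem:nak}(a), $(\tau\widetilde C)_{(m)}$ is acyclic. Hence
$$(\tau\widetilde U_j)_{(m)}\cong(\tau C')_{(m)}[j-1].$$
Each $U_a$ is an $S$-module generated in weight $0$, so $(\tau U_a)_{(m)}$ lies in degrees $\le-1$. Thus $(\tau C')_{(m)}$ lies in degrees $\le j-2$, which gives the required bound.

Finally, $(\tau\widetilde U_j)_{(0)}=R_j$. By Lemma~\ref{lem:nak}(b), $\widetilde U_j$ is concentrated in degree $0$, and $H^0(\widetilde U_j)$ is generated over $S$ by $R_j$. So it equals $U_j$.
\end{proof}

\subsection{Restrictions of Garsia--Haiman modules}

For $I\in\HH_n$ and $0\le j\le n$, let $\symm_{n-j}$ permute the last $n-j$ points. Then $V_I^{\symm_{n-j}}$ is an $\symm_j$-equivariant $R_j$-module, and we obtain a complex on $\HH_j$:
$$F_{I,j}:=\Psi\big(V_I^{\symm_{n-j}}\big).$$

\begin{lem}[support and degrees]\label{lem:F}
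For $1\le j\le n$, the complex $F_{I,j}$ is supported on $\HH_j(I)$, and it lies in degrees $\ge1-j$ and $\le0$.
\end{lem}

\begin{proof}
On $\HH_j\times\HH_n$, form the Koszul complex of the $2j$ operators $x_i\otimes1-1\otimes x_i$ and $y_i\otimes1-1\otimes y_i$, for $i\le j$, acting on $P_j\boxtimes P_n^{\symm_{n-j}}$. Let $\mathscr F$ be its sign component for the diagonal action of $\symm_j$. This is a complex of vector bundles placed in degrees $-2j,\dots,0$. Its restriction to $\HH_j\times\{I\}$ is $F_{I,j}\otimes\OO(1)$, and its fiber at $(L,I)$ is
\begin{equation}\label{eq:fiberF}
\big(V_L\Lten_{R_j}V_I^{\symm_{n-j}}\big)^{\sgn}.
\end{equation}
By Lemma~\ref{lem:acyc}, every component of the support of $\mathscr F$ has dimension at least $2n$.

Let $(L,I)$ be a general point of such a component. The supports of the two modules in \eqref{eq:fiberF} must meet. So if $I$ has cycle $\sum_sn_sp_s$ with distinct $p_s$ and $n_s\ge1$, then $L$ has cycle $\sum_sj_sp_s$ with $0\le j_s\le n_s$. By \ref{H1}, the pairs with these multiplicities form a set of dimension at most
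$$\sum_s\big(2+(n_s-1)+\max(j_s-1,0)\big)=\sum_s\big(n_s+\max(j_s,1)\big)\le2n .$$
Equality must hold, so $j_s\in\{0,n_s\}$ for all $s$. Thus $I=I_0\cap I_1$, where $I_0$ has the same cycle as $L$, and $I_0,I_1$ have disjoint zero sets.

By the product decomposition in \ref{H2}, the summand of $V_I^{\symm_{n-j}}$ supported over the cycle of $L$ is $V_{I_0}$. So \eqref{eq:fiberF} is the derived fiber at $L$ of the skyscraper sheaf $\Psi(V_{I_0})\otimes\OO(1)$. It is nonzero, so $L=I_0\supseteq I$. Containment is a closed condition, so it holds on the whole support of $\mathscr F$.

Now fix any $I$. By \eqref{eq:smalldim}, the support of $F_{I,j}$ has codimension at least $j+1$ in $\HH_j$. Lemma~\ref{lem:acyc} shows that $F_{I,j}$ lies in degrees $\ge-2j+(j+1)$.
\end{proof}

\subsection{Flatness over the admissible locus}

\begin{thm}\label{thm:flat}
For each $m\ge0$, there is a subbundle of the trivial bundle $S_{(m)}\otimes\OO$ on $\HH_n^\circ$ whose fiber at $I(Z)$ is $K(Z)_{(m)}$. For every $I\in\HH_n^\circ$, the fibers at $I$ form an ideal $K_I\subseteq S$ generated in weight $n$.
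\end{thm}

\begin{proof}
Consider the complex of graded $S\otimes\OO$-modules on $\HH_n$
$$\mathscr K:=\big(P\Lten_{R_n}C_n\big)^{\symm_n}.$$
Each $\mathscr K_{(m)}$ is a perfect complex. The term $C_n^0=R_n\otimes S$ contributes $S\otimes\OO$, so there is a triangle
\begin{equation}\label{eq:triangle}
\mathscr K\longrightarrow S\otimes\OO\longrightarrow\mathscr Q,
\end{equation}
where $\mathscr Q[-1]$ comes from the terms $C_n^j$ with $j\ge1$.

Fix $I\in\HH_n^\circ$, and write $|_I$ for the derived fiber. The module $C_n^j$ is induced from $\symm_j\times\symm_{n-j}$. Frobenius reciprocity, Proposition~\ref{prop:low}(a) and \eqref{eq:proj} give
$$\big(V_I\Lten_{R_n}C_n^j\big)^{\symm_n}\cong\big(V_I^{\symm_{n-j}}\Lten_{R_j}U_j\big)^{\sgn}\cong\RG\big(\HH_j,F_{I,j}\otimes\OO(1)\otimes\UU\big).$$
Hence $\mathscr K|_I$ has a finite filtration, by complexes of graded $S$-modules, with pieces
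\begin{equation}\label{eq:Gj}
G_j:=\RG\big(\HH_j,F_{I,j}\otimes\OO(1)\otimes\UU\big)[-j]\qquad(0\le j\le n).
\end{equation}

We first bound the degrees from below. By Lemma~\ref{lem:F}, each $G_j$ with $j\ge1$ lies in degrees $\ge1$. So $\mathscr Q|_I$ lies in degrees $\ge0$.

Next we bound them from above. The Koszul resolution of $\UU$ gives
$$(\tau G_j)_{(m)}\cong\RG\big(\HH_j,F_{I,j}\otimes\OO(1)\otimes{\textstyle\bigwedge^m}(E\otimes B^*)\big)[m-j].$$
By Lemma~\ref{lem:F} and admissibility, this lies in degrees at most
\begin{equation}\label{eq:key}
\dim\HH_j(I)+j-m\le n-m .
\end{equation}
So $\tau(\mathscr K|_I)$ lies in degrees $\le0$ in weight $n$, and in degrees $\le-1$ in weights $>n$. In weights $<n$ it is acyclic, by Proposition~\ref{prop:low}(b) and Lemma~\ref{lem:nak}(a). Lemma~\ref{lem:nak}(b) now shows that $\mathscr K|_I$ lies in degrees $\le0$, and that $K_I:=H^0(\mathscr K|_I)$ is generated in weight $n$.

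Combine the two bounds with the long exact sequence of \eqref{eq:triangle}. Both $\mathscr K|_I$ and $\mathscr Q|_I$ are then concentrated in degree $0$. This holds at every point of $\HH_n^\circ$. So on $\HH_n^\circ$, each weight of \eqref{eq:triangle} is a short exact sequence of vector bundles.

It remains to identify the fiber at $I=I(Z)$. Here $V_I$ is the ring of functions on the orderings of $Z$. Over the locus of distinct points, every term of $C_n$ is flat over $R_n$, being a sum of coordinate rings of vector bundles. So $\mathscr K|_I$ is the ordinary fiber of $C_n$ at one ordering of $Z$. Its zeroth cohomology is the kernel of $S\to\bigoplus_{p\in Z}S/(u_1(p),\dots,u_r(p))$, which is $K(Z)$.
\end{proof}

\begin{rem}
The estimate \eqref{eq:key} also shows that $\operatorname{Tor}_i^S(K_I,\C)$ vanishes in weights $>n+i$. Thus $K_I$ has a linear resolution.
\end{rem}

\subsection{Proof of the dimension theorem}

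\begin{thm}\label{thm:colength}
Let $I\in\HH_n$ be admissible, let $I'\subseteq I$ have colength $n'$, and let $m\ge n$. Then
$$\dim R_m/J_m(I,I')=\sum_{j=0}^n(-1)^j\binom nj(n'-j)^m .$$
\end{thm}

\begin{proof}
Take $r=m$ and $d\ge n'-1$. Put $A=\C[x,y]/I$ and $A'=\C[x,y]/I'$, so that $A^*\subseteq(A')^*\subseteq W^*$.

We first describe the generators of $K_I$. By \eqref{eq:KZ}, the space $K(Z)_{(n)}$ is spanned by the products $\prod_{p\in Z}u_{i_p}(p)$. Two statements follow when $I=I(Z)$:
\begin{enumerate}[(i)]
\item $(K_I)_{(n)}\subseteq\Sym^n(E\otimes A^*)$;
\item for an $n$-subset $T\subseteq[m]$, the part of $(K_I)_{(n)}$ that is linear in each $u_i$ with $i\in T$ is $V_I^*\subseteq(A^*)^{\otimes T}$.
\end{enumerate}
Each statement compares two subbundles of a trivial bundle on $\HH_n^\circ$. Since the ideals $I(Z)$ are dense, both hold for every admissible $I$.

Let $S'=\Sym(E\otimes(A')^*)$, and let $K'\subseteq S'$ be the ideal generated by $(K_I)_{(n)}$. By Theorem~\ref{thm:flat}, $K_I=K'S$. So there is a $GL(E)$-equivariant isomorphism
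\begin{equation}\label{eq:extend}
K_I\cong K'\otimes\Sym\big(E\otimes(W^*/(A')^*)\big).
\end{equation}
The $GL(E)$-character of $K_I$ is constant on the connected variety $\HH_n^\circ$. By \eqref{eq:extend}, the character of $K'$ is therefore the same for all pairs $(I,I')$ of colengths $n,n'$ with $I$ admissible.

The part of $S'$ that is linear in each of $u_1,\dots,u_m$ is $((A')^*)^{\otimes m}$. By (ii), the corresponding part of $K'$ is
\begin{equation}\label{eq:multilinear}
\sum_{|T|=n}(V_I^*)_T\otimes\big((A')^*\big)^{\otimes([m]\setminus T)}=\big(R_m/J_m(I,I')\big)^*,
\end{equation}
where the subscript $T$ indicates the tensor positions. Hence the colength of $J_m(I,I')$ is the same for all these pairs.

We compute it for $I=I(Z)$ and $I'=I(Z')$. In that case \eqref{eq:Jm} is the vanishing ideal of $\Loc_m(Z,Z')$. The cardinality of this set is the stated sum, by inclusion--exclusion.
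\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:C}]
Suppose that $\gr I(Z)$ is admissible. By Theorem~\ref{thm:colength}, the two ideals in Lemma~\ref{lem:upper} have the same colength. Therefore
\begin{equation}\label{eq:grequal}
\gr I(\Loc_m(Z,Z'))=J_m(\gr I(Z),\gr I(Z')).
\end{equation}
Taking $Z=D_\mu$ and $Z'=D_\lambda$ proves Theorem~\ref{thm:A}, by Lemma~\ref{lem:adm}.

If $Z$ lies on a conic, then Lemma~\ref{lem:adm}(c) applies to $\gr I(Z)$. Suppose instead that $Z$ is cut out by polynomials of degrees $a$ and $b$, and that $|Z|=ab$. By B\'ezout's theorem the two curves do not meet at infinity, so their top-degree forms are coprime. These forms generate an ideal of colength $ab$, which must equal $\gr I(Z)$. So Lemma~\ref{lem:adm}(a) applies. This proves Theorem~\ref{thm:C}.
\end{proof}

\section{Macdonald polynomials and the character formula}\label{sec:char}

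\subsection{Localization at monomial ideals}

All the constructions of Section~\ref{sec:main} are equivariant for the torus that scales $x$ and $y$. We write $\ch$ for the torus character. At $I_\nu$, the fibers of $B$ and $\OO(1)$ have characters $B_\nu$ and $T_\nu$. Define $c_{\mu\nu}$ by
$$h_{n-j}^\perp\Ht_\mu=\sum_{\nu\vdash j}c_{\mu\nu}\Ht_\nu .$$
Applying $\omega$ and the bar to this equation and using \eqref{eq:flip}, we find
\begin{equation}\label{eq:cd}
\overline{c_{\mu\nu}}\,T_\nu^{-1}=d_{\mu\nu}\,T_\mu^{-1}.
\end{equation}

\begin{lem}\label{lem:loc}
For every torus-equivariant vector bundle $G$ on $\HH_j$,
$$\sum_i(-1)^i\ch H^i(\HH_j,F_{I_\mu,j}\otimes G)=\sum_{\nu\vdash j}c_{\mu\nu}\ch(G|_{I_\nu}).$$
\end{lem}

\begin{proof}
The complex $F_{I_\mu,j}$ has projective support. By the localization theorem \cite{Tho}, its class in the localized equivariant Grothendieck group of that support is a linear combination of skyscraper sheaves at fixed points. So the formula holds with some coefficients $\gamma_\nu\in\mathbb Q(q,t)$, independent of $G$, in place of $c_{\mu\nu}$. Now take for $G$ the isotypic components of $P_j$. By \ref{H3},
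$$\sum_{\nu\vdash j}\gamma_\nu\Ht_\nu=\Frob_{q,t}\big(V_\mu^{\symm_{n-j}}\big)=h_{n-j}^\perp\Ht_\mu .$$
The $\Ht_\nu$ are linearly independent, so $\gamma_\nu=c_{\mu\nu}$.
\end{proof}

\subsection{Proof of the character formula}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $I=I_\mu$, $I'=I_\lambda$ and $d\ge|\lambda|-1$. Write $X$ for the character of $E$ and $w$ for the character of $W$. The fiber of $\UU$ at $I_\nu$ has character $\Exp[X(\overline w-\overline{B_\nu})]$.

Since $\mathscr K|_I$ is concentrated in degree $0$, the character of $K_I$ is the sum of the Euler characteristics of the pieces \eqref{eq:Gj}. By Lemma~\ref{lem:loc}, it equals
$$\sum_\nu(-1)^{|\nu|}c_{\mu\nu}T_\nu\Exp\big[X(\overline w-\overline{B_\nu})\big].$$
The isomorphism \eqref{eq:extend} can be chosen torus-equivariant. Dividing by $\Exp[X(\overline w-\overline{B_\lambda})]$, we see that $K'_{(m)}$ has character
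\begin{equation}\label{eq:charK}
\sum_\nu(-1)^{|\nu|}c_{\mu\nu}T_\nu\,h_m\big[X(\overline{B_\lambda}-\overline{B_\nu})\big].
\end{equation}
This holds for every $r$. In particular, \eqref{eq:charK} vanishes for $m<n$.

Let $r=m\ge n$. By Schur--Weyl duality, \eqref{eq:charK} is the Frobenius series of the multilinear part of $K'$. By \eqref{eq:multilinear}, that part is the dual of $V_{m,\mu,\lambda}$. Dualizing applies the bar, so \eqref{eq:cd} gives \eqref{eq:B1}.

For \eqref{eq:B2}, start from
$$\Ht_\mu[X-1]=\sum_k(-1)^ke_k^\perp\Ht_\mu=\sum_\nu(-1)^{n-|\nu|}d_{\mu\nu}\Ht_\nu .$$
Multiply \eqref{eq:GHT} by $(-1)^{|\nu|}d_{\mu\nu}$ and sum over $\nu$. The two shifts of $X$ cancel, and we obtain
$$\sum_\nu(-1)^{|\nu|}d_{\mu\nu}\Exp\big[X(B_\nu-1/M)\big]=\sum_{k\ge0}(-1)^{n+k}\,\omega\nabla\big(e_k[X/M]\,\Ht_\mu\big).$$
The substitution $X\mapsto-X$ acts in degree $n+k$ as $(-1)^{n+k}\omega$. Hence
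$$\sum_\nu(-1)^{|\nu|}d_{\mu\nu}\Exp\big[X(1/M-B_\nu)\big]=\sum_{k\ge0}\nabla\big(e_k[X/M]\,\Ht_\mu\big).$$
Multiplying by $T_\mu^{-1}\Exp[X(B_\lambda-1/M)]$ and comparing with \eqref{eq:B1} proves \eqref{eq:B2}.
\end{proof}

\begin{example}
Let $\mu=\lambda=(2,1)$. Then $d_{\mu\mu}=1$ and
$$d_{\mu,\varnothing}=qt,\qquad d_{\mu,(1)}=q+t+qt,\qquad d_{\mu,(2)}=\frac{q-t^2}{q-t},\qquad d_{\mu,(1,1)}=\frac{q^2-t}{q-t}.$$
By \eqref{eq:B1}, the Hilbert series of $V_{m,\mu,\mu}$ is
$$(1+q+t)^m-\frac{q+t+qt}{qt}(q+t)^m+\frac{(q-t^2)t^m+(q^2-t)q^m}{qt(q-t)},$$
a $q,t$-analogue of $3^m-3\cdot2^m+3$. For $m=3$ it equals $1+2q+2t+qt$. For $m=4$ it equals the series in Example~\ref{ex:intro}.
\end{example}

\subsection{The specialization to one set of variables}

Let $\mu'$ be the conjugate of $\mu$, and let $\mathcal X\subseteq\C^m$ be the projection of $\Loc_{m,\mu,\lambda}$ to the $x$-coordinates. It consists of the words in $0,\dots,\lambda_1-1$ in which each letter $c$ occurs at least $\mu'_{c+1}$ times. Griffin \cite{Griffin} proved that its orbit harmonics quotient is his ring $R_{m,\mu',\lambda_1}$, which we take over $\C$.

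\begin{prop}\label{prop:griffin}
For $\mu$ as in Theorem~\ref{thm:A}, the $y$-degree zero part of $V_{m,\mu,\lambda}$ is $R_{m,\mu',\lambda_1}$.
\end{prop}

\begin{proof}
We must show that $J_{m,\mu,\lambda}\cap\C[\xv]=\gr I(\mathcal X)$. The inclusion $\supseteq$ follows from Lemma~\ref{lem:upper}. Conversely, let $f\ne0$ lie in the left side and be homogeneous of degree $e$. Give the $y$-variables degree $e+1$. By the last sentence of Section~\ref{subsec:oh}, the proof of \eqref{eq:grequal} applies to this grading too. So $f$ is the top form of some $g\in I(\Loc_{m,\mu,\lambda})$ of degree $e$. Such a $g$ involves no $y$-variable. Hence $g\in I(\mathcal X)$ and $f\in\gr I(\mathcal X)$.
\end{proof}

\section{Future directions}\label{sec:future}

The proofs of Theorems~\ref{thm:A} and~\ref{thm:B} apply to every $\mu$ for which $I_\mu$ is admissible. Admissibility enters only through the estimate \eqref{eq:key}; Proposition~\ref{prop:low} and Lemmas~\ref{lem:upper}, \ref{lem:F} and~\ref{lem:loc} hold without it. If $\mu$ has $k$ corners, then $\HH_{n-1}(I_\mu)\cong\mathbb P^{k-1}$. So the estimate fails when $k\ge3$, and a proof for those shapes would have to use more than the dimension of the support.

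\begin{problem}
Decide whether Theorems~\ref{thm:A} and~\ref{thm:B} hold for every partition $\mu$.
\end{problem}

Our character formulas are not visibly positive. Positive formulas are known for $m=n$ \cite{HHL} and for $t=0$ \cite{Griffin}.

\begin{problem}
Find statistics on fillings of $D_\mu$ by nonempty sets that give $\Frob_{q,t}(V_{m,\mu,\mu})$ and extend both formulas.
\end{problem}

Since $V_{m,\mu,\lambda}$ is an orbit harmonics ring for the shapes treated here, Newton interpolation on $\Loc_{m,\mu,\lambda}$ is available for them.

\begin{problem}
Extend the Haglund and flag bases of \cite{Chou} to the top $y$-degree component of $V_{m,\mu,\lambda}$.
\end{problem}

\end{document}
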